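\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}

\title[Listing the bridge spheres of a hyperbolic knot]{Listing the bridge spheres of a hyperbolic knot without almost normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateA}{Theorem \ref{edges}}
\newtheorem*{restateB}{Theorem \ref{spines}}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newenvironment{pf}[1][Proof]
  {\par\noindent\textbf{#1.}\ \ignorespaces}
  {\hfill$\square$\par\medskip}

\begin{document}

\begin{abstract}
We give a short proof of Coward's theorem that a hyperbolic knot in $S^3$ has
finitely many bridge spheres with a given number of bridges, up to isotopy, and
that an algorithm lists them. Thin position reduces the problem to one about
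trees in a handlebody, which we solve by edge slides.
\end{abstract}

\maketitle

\section{Introduction}

Any picture of a knot bounds its bridge number from above, but the exact value
is hard to determine. Alexander Coward \cite{coward} showed that it can be
computed for hyperbolic knots, as a consequence of the theorem below. Our purpose
is to give a simpler proof of this theorem.

\begin{theorem}[Coward] \label{main}
Let $M$ be the exterior of a hyperbolic knot $K \subset S^3$, and let $\chi$ be
an integer. The bridge punctured $2$-spheres for $M$ with Euler characteristic
$\chi$ fall into finitely many ambient isotopy classes, and there is an algorithm
that finds them all.
\end{theorem}

\begin{corollary} \label{cor}
The bridge number of a hyperbolic knot is computable.
\end{corollary}

The algorithm reads $\chi$ and a diagram of $K$. It returns a finite list of
bridge punctured 2-spheres in which each isotopy class appears. As in
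\cite{coward}, a class may appear more than once.

Coward's proof, the only one we know of, follows the plan of Marc Lackenby's
algorithm for Heegaard genus \cite{lackalg}. The bridge sphere is untelescoped
into incompressible and strongly irreducible surfaces. A long case analysis,
modelled on work of Michelle Stocking \cite{stocking}, puts these into three
generalised normal forms. They are then enumerated by solving matching equations,
amalgamated, and tested with a recognition algorithm. Almost normal surfaces also
underlie the earlier partial result of David Bachman \cite{bachman} and the
related work of Robin Wilson \cite{wilson}.

Here none of these steps is needed, because we never normalise the bridge sphere.
We cut $M$ into ideal polyhedra and place their edges in thin position with
respect to a sweepout by copies of the given surface. No hypothesis on its
compressing discs is required for the following bound.

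\begin{restateA}
Given an angled decomposition of $M$ and $b \geq 1$, one can compute an integer
$n_0$ such that every bridge punctured $2$-sphere with $b$ bridges has a sweepout
with at most $n_0$ maxima on the interior edges.
\end{restateA}

Drilling out the edges leaves a handlebody, and the bound leaves finitely many
possibilities for the curves in which the bridge sphere meets its boundary. We
record these curves as a marking. The bridge sphere is then determined by a tree
in the handlebody, which we call a spine.

\begin{restateB}
A marked handlebody has finitely many spines up to equivalence, and there is an
algorithm that lists them.
\end{restateB}

This is proved by induction. Either the handlebody splits along a disc, or an
edge of the spine can be slid onto one of finitely many chords of the meridian
discs and then drilled out.

The tools are old. Combinatorial area is due to Andrew Casson and Lackenby
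\cite{lackword}, and we use it in the polyhedral form of David Futer and
Fran\c{c}ois Gu\'eritaud \cite{fg}. Its use in finding splittings comes from
\cite{lackalg} and \cite{coward}, and from \cite{coward} we also take the device
of putting all the ends of the edges at the bottom of the sweepout. Lemma
\ref{gabai} is David Gabai's thin position argument \cite{gabai}, as applied to a
1-skeleton by Abigail Thompson \cite{thompson}, and our count of thick levels is
a version of Kneser's \cite{kneser}. The closest precedent we know for Theorem
\ref{edges} is Simon King's bound on the number of critical points of the
1-skeleton of a triangulated 3-sphere \cite{king1, king2}. Lemma \ref{haken}
adapts the edge slide proof of Haken's lemma given by Martin Scharlemann and
Thompson \cite{st}, who follow Klaus Johannson; see also \cite{ochiai}. Johannson
also used slides of spines in his finiteness theorem for Haken manifolds
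\cite{johannson}, of which Theorem \ref{spines} is an elementary genus zero
relative. What we add is the division of the problem into these two theorems, the
unwinding argument of Lemma \ref{weight}, and the induction by drilling chords.
Beyond basic 3-manifold topology we assume only the theorems of Epstein--Penner
and Rivin stated in the proof of Lemma \ref{exist}.

Section 2 fixes terminology. Section 3 proves Theorem \ref{edges}. Section 4
describes the algorithm, deduces Theorem \ref{main}, and ends with the proof of
Theorem \ref{spines}.

\section{Preliminaries}

A collection of disjoint properly embedded arcs in a 3-ball is a \emph{trivial
tangle} if the arcs are simultaneously parallel into the boundary. Triviality is
preserved by deleting arcs, and by cutting or gluing along a disc that misses the
arcs. A \emph{bridge sphere} with $b$ bridges cuts $(S^3,K)$ into two trivial
tangles of $b$ arcs each. Its intersection with $M$ is a \emph{bridge punctured
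$2$-sphere}, of Euler characteristic $2-2b$. We write $|X|$ for the number of
components of $X$.

Take finitely many combinatorial convex polyhedra, truncate their vertices, and
suppose that $M$ is obtained by gluing what remains of the original faces in
pairs. We reserve the word \emph{face} for these. The polygons created by
truncation tile $\partial M$ and are called \emph{cells}. Their sides are the
\emph{boundary edges}. The other edges are the \emph{interior edges}; their union
$E$ consists of disjoint properly embedded arcs. The sides of a face are
alternately interior and boundary edges.

\begin{define}
Such a decomposition is \emph{angled} if each interior edge of each polyhedron
has an exterior angle $\epsilon \in (0,\pi)$, and:
\begin{enumerate}
\item[(A1)] Around each component of $E$ the angles $\pi-\epsilon$ sum to $2\pi$.
\item[(A2)] Along any simple circuit in the dual graph of an untruncated
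polyhedron the angles $\epsilon$ sum to at least $2\pi$, with equality exactly
when the circuit encircles a single vertex.
\end{enumerate}
\end{define}

\begin{lemma} \label{exist}
From a diagram of a hyperbolic knot one can construct an angled decomposition of
its exterior, with angles in $\pi\mathbb{Q}$, together with a meridian $\mu$
transverse to the boundary edges.
\end{lemma}

\begin{pf}
By Epstein and Penner \cite{ep}, a non-compact finite-volume hyperbolic
3-manifold is obtained by gluing finitely many convex ideal polyhedra
isometrically along their faces. Their angles satisfy (A1). By Rivin
\cite{rivin}, every convex ideal polyhedron satisfies (A2). In the variables
$\epsilon/\pi$ the conditions are finitely many rational linear equations and
strict inequalities, so they have a rational solution.

Now triangulate $M$ from the diagram, marking a meridian. Enumerate all gluings
with rational angles satisfying (A1) and (A2), and search in parallel for a PL
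homeomorphism from each of them to $M$ by enumerating subdivisions. By the first
paragraph the search ends.
\end{pf}

From now on an angled decomposition includes these rational angles and the
meridian. Fix one, and fix $b$. Let $m$ be the number of times $\mu$ crosses the
boundary edges. Choose $2b$ disjoint thin annuli parallel and close to $\mu$,
each meeting the boundary edges in $m$ spanning arcs. Assign the complementary
annuli alternately to $R_-$ and $R_+$, so that the one containing all the
vertices belongs to $R_-$.

\begin{define}
Let $F$ be a bridge punctured 2-sphere with $b$ bridges. A \emph{sweepout} for
$F$ is a function $h\colon M \to [-1,1]$ such that:
\begin{enumerate}
\item $h^{-1}(\pm 1)$ is the union of $R_\pm$ and $b-1$ arcs that connect its
components.
\item $h^{-1}(-1,1)$ is a product whose \emph{levels} $F_t = h^{-1}(t)$ are
isotopic to $F$, and the two sides of a level are regular neighbourhoods of
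$h^{-1}(\pm 1)$.
\item $h$ is strictly monotone on each of the spanning arcs above.
\end{enumerate}
\end{define}

Sweepouts exist because both tangles are trivial. We always take them to be
generic. Thus the arcs in (1) miss $E$, the function $h|_E$ is Morse, the
tangencies of levels with faces are centres and saddles, and all these critical
points have distinct heights.

\section{Isotoping the interior edges}

In this section a quantity is \emph{bounded} if it has an upper bound computable
from the angled decomposition and $b$. Our aim is the following.

\begin{theorem} \label{edges}
Given an angled decomposition of $M$ and $b \geq 1$, one can compute an integer
$n_0$ such that every bridge punctured $2$-sphere with $b$ bridges has a sweepout
with at most $n_0$ maxima on the interior edges.
\end{theorem}

Let $n$ be the number of maxima of $h|_E$, and let $w$ be the number of pairs
consisting of a maximum and a lower minimum. Endpoints do not count as minima.
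Among all sweepouts for $F$, fix one that minimises $(n,w)$ lexicographically.

A \emph{copy} of $E$ is its image under a homeomorphism $\phi$ of $M$ that fixes
$\partial M$ pointwise and is isotopic to the identity. The isotopy is allowed to
move $\partial M$. Since $h\circ\phi$ is again a sweepout for $F$, no copy of $E$
has smaller $(n,w)$ with respect to $h$.

Suppose that $E$ crosses a level $F_t$ in the same direction at both ends of a
subarc. The subarc then contains a maximum. Replacing it by an arc in $F_t$ with
the same ends is a \emph{shortcut}. The new arc can be tilted to become monotone,
which reduces $n$. Hence:
\begin{equation} \tag{$*$} \label{short}
\text{No copy of $E$ is obtained from $E$ by one or more shortcuts.}
\end{equation}

A \emph{thick interval} is an open interval between consecutive critical values
of $h|_E$, the lower a minimum and the upper a maximum. A \emph{returning arc} is
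an arc of intersection of a level with a face that has both ends on the same
interior side.

\begin{lemma} \label{gabai}
Each thick interval contains a value $t$ such that $F_t$ is transverse to the
faces and has no returning arc.
\end{lemma}

\begin{pf}
An \emph{upper disc} for $F_t$ is an embedded disc bounded by an arc in $F_t$ and
an arc of $E$, its \emph{base}, such that the interior of the base lies above
$F_t$ and the disc meets $E$ only in the base. The interior of the disc may meet
$F_t$. \emph{Lower discs} are defined similarly.

No level has an upper and a lower disc that are disjoint away from $E$. If it
did, we could isotope both bases across their discs into $F_t$. The bases cannot
share both endpoints, as $E$ contains no circle. If they share one, we contradict
\eqref{short}. If they share none, bend the first level arc to have a single
maximum just below $t$, and the second to have a single minimum just above $t$.
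This reduces $n$, unless each base had only one critical point. In that case a
maximum has been lowered and a minimum raised past each other, which reduces $w$.

Suppose the lemma is false. Then each transverse level in the interval has a
returning arc joining two consecutive points of a side, and this cuts an upper or
a lower disc from a face. Call the level \emph{upper} or \emph{lower}
accordingly. By the previous paragraph it is not both. A level just above the
minimum has a small lower disc that meets the faces only in its base, so that
level is lower. Likewise a level just below the maximum is upper. Hence the type
changes from lower to upper at the height $t$ of some tangency with a face.

The type depends only on how the arcs pair up their endpoints. So the tangency is
a saddle between two distinct arcs, which destroys a lower disc and creates an
upper disc. We may label the four endpoints so that the pairing changes from
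$p_1p_2$, $p_3p_4$ to $p_2p_3$, $p_4p_1$, with $p_1p_2$ the lower base and
$p_2p_3$ the upper base. Then $p_1,p_2,p_3$ are consecutive on one interior side.
At height $t$ there is a level arc in the face from $p_1$ through the saddle to
$p_3$. Isotoping $E$ across the disc that it cuts off contradicts \eqref{short}.
\end{pf}

Let $F_t$ be a level as in Lemma \ref{gabai}. Let $\Gamma_t$ be the graph formed
by $\partial F_t$ and the arcs in which $F_t$ meets the faces; circles of
intersection are ignored. It meets the boundary of each polyhedron in disjoint
simple closed curves. Span these by disjoint discs that agree with $F_t$ near
their boundaries. The discs form a properly embedded surface $\widehat F_t$. This
is a subsurface of $F_t$ with some boundary circles capped off, so its components
have genus zero and $\chi(\widehat F_t) \geq 2-2b$. A disc whose boundary runs
parallel to the boundary of a cell $\sigma$ is a \emph{corner disc} at $\sigma$.

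\begin{lemma} \label{area}
The surface $\widehat F_t$ has no closed component. The discs that are not corner
discs have in total at most $C$ vertices on $E$, where $C$ is a positive integer
computable from the decomposition and $b$.
\end{lemma}

\begin{pf}
Give the boundary edges exterior angle $\pi/2$. For a disc $Q$ let $a(Q)$ be the
sum of the exterior angles at its vertices minus $2\pi$, and let $\ell(Q)$ be the
number of its vertices on $E$. By (A1) and Euler's formula, the sum of $a(Q)$
over a component of $\widehat F_t$ is $-2\pi$ times its Euler characteristic.

Choose $q$ so that the angles at interior edges are integer multiples of $\pi/q$,
and put $\eta = \pi/(3q^2)$. If $Q$ misses $\partial M$, its boundary is a closed
walk in the dual graph. There are no returning arcs, so the walk does not
backtrack, and therefore contains a simple circuit. By (A2), either $Q$ is a
corner disc and $a(Q)=0$, or $a(Q) \geq \pi/q$. As also
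$a(Q) \geq \pi\ell(Q)/q-2\pi$, in the second case $a(Q) \geq \eta\,\ell(Q)$. In
particular no component is a sphere, so none is closed.

At most $2bm$ discs meet $\partial M$, and for each of them
$a(Q) \geq \eta\,\ell(Q)-\pi$. The sum of all the $a(Q)$ is less than $4\pi b$.
So we may take $C = 6q^2b(m+2)$.
\end{pf}

Area does not control the corner discs. We show that if there are many of them
then they spiral around $\partial M$, and the ends of the edges can take a
shortcut along the spiral.

\begin{lemma} \label{weight}
The number $|F_t \cap E|$ is bounded.
\end{lemma}

\begin{pf}
Let $c(\sigma)$ be the number of corner discs at $\sigma$. Suppose that $\sigma$
and $\sigma'$ share a boundary edge. Each corner disc at $\sigma$ has a side
parallel to this edge, and the disc across that side is either a corner disc at
$\sigma'$ or not a corner disc. So $c(\sigma)$ and $c(\sigma')$ differ by at most
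$C$, and it suffices to bound the smallest $c(\sigma)$.

Choose two slopes that generate $H_1(\partial M)$. For each, choose disjoint
curves $\lambda_v$ of that slope, one through each vertex $v$ of $\partial M$ and
otherwise transverse to the boundary edges. Let $k$ be at least the number of
vertices, and at least the number of arcs into which the boundary edges cut any
one of these curves. These choices do not depend on $F$. Put $j=(k+2)C$, and
suppose for a contradiction that $c(\sigma) \geq 2j$ for every $\sigma$.

Starting from each vertex $v$, number the points of $F_t$ along the interior edge
at $v$ by $1,2,3,\ldots$. A curve without returning arcs that lies between two
corner discs at $\sigma$ bounds another such disc. So the corner discs at
$\sigma$ are consecutive along each edge leaving $\sigma$. They are preceded only
by vertices of non-corner discs, of which there are at most $C$. Hence:
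\begin{enumerate}
\item The numbers at the vertices of a corner disc differ by at most $C$.
\item If $C<i\leq 2j$, then all the discs around the point numbered $i$ from $v$
are corner discs at the cells around $v$.
\end{enumerate}

Let $e$ be an oriented boundary edge. The arcs of $\Gamma_t$ parallel to $e$ in
the adjacent face are also consecutive, so the number increases by the same
integer $s(e)$ along each of them. Every cell has a corner disc, so $s$ is a
1-cocycle on $\partial M$. Suppose it is the coboundary of a function $u$ on the
vertices, normalised to vanish at one of them. Then $-kC \leq u \leq kC$ by (1).
By (2), the points numbered $j+u(v)$ span one corner disc at each cell, and these
discs form a closed component of $\widehat F_t$. This contradicts Lemma
\ref{area}. So $s$ takes a value $d>0$ on one of our two slopes, suitably
oriented. We use the curves $\lambda_v$ of this slope.

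Each interior edge joins two different cells of a polyhedron, so it meets $F_t$
at least $4j$ times. The first $2j$ points from its two ends are therefore
distinct. Hence we can build a collar $\partial M\times[0,1]$, first in the
edges, then the faces, then the polyhedra, in which all of these are vertical,
and in which every corner disc with all its numbers at most $2j$ is a graph over
its cell.

Lift $\lambda_v$ along the corner discs, starting at the point numbered $j$ from
$v$. By (1) the numbers encountered stay within $kC$ of $j$, so by (2) the lift
can be completed. It is an arc $\alpha_v\subset\widehat F_t$ that ends at the
point numbered $j+d$ from $v$. For every $v$, replace the subarc of $E$ between
these two points by $\alpha_v$, and call the result $E'$.

The annuli $\lambda_v\times[0,1]$ are disjoint. In each we have replaced a
vertical spanning arc by a spanning arc that winds once around, always in the
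same direction. Write $\partial M=\mathbb{R}^2/\mathbb{Z}^2$ with the $\lambda_v$
in the $x$-direction. Then $E'$ is isotopic rel $\partial M$ to the image of $E$
under the twist $(x,y,z)\mapsto(x+z,y,z)$ of the collar. This twist is isotopic
to the identity, by rotating $\partial M$. So $E'$ is a copy of $E$.

The transverse orientation of $F_t$ extends over $\widehat F_t$, and the discs
along $\alpha_v$ are transverse to the vertical direction. So $E$ crosses $F_t$
in the same direction at both ends of $\alpha_v$. Finally, push the arcs
$\alpha_v$ outwards in each disc of $\widehat F_t$, until they lie in the
neighbourhood of $\Gamma_t$ where $\widehat F_t$ agrees with $F_t$. They are now
shortcuts, contrary to \eqref{short}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{edges}]
Choose values $t_1<\dots<t_r$ as in Lemma \ref{gabai}, one in each thick
interval. At most $|E|$ maxima lie below all the minima. Every other run of
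consecutive maxima begins at the top of a thick interval, and has at most
$|F_{t_i}\cap E|/2$ members for the corresponding $i$. By Lemma \ref{weight} it
remains to bound $r$.

The arcs of $\Gamma_{t_1},\dots,\Gamma_{t_r}$ cut the faces into regions. The
boundary of a region alternates between level arcs and \emph{segments} of the
boundary of the face. Consecutive segments leave a level arc on the same side, so
all the segments of a region lie in the same one of the slabs into which the
levels $F_{t_i}$ divide $M$.

There are no returning arcs, and $h$ is monotone on the spanning arcs of the thin
annuli. So a region with only one level arc contains a whole component of the
intersection of a boundary edge with $R_-\cup R_+$. The number of such regions is
therefore bounded. The regions of a face are the vertices of a tree, and a tree
has fewer vertices of valence at least three than leaves. So the number of
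regions with at least three level arcs is bounded too.

It now suffices to show that each slab $h^{-1}[t_i,t_{i+1}]$ has such a region.
If not, all its regions have exactly two level arcs. Call a segment in the slab
\emph{folded} if both its ends are at height $t_i$. Folded segments lie in $E$,
and the segment containing the first maximum above $t_i$ is folded. If one
segment of a region is folded then so is the other. So if one end of an arc of
$\Gamma_{t_i}$ is the end of a folded segment, then so is its other end. Thus
some component of $\Gamma_{t_i}$ misses $\partial M$, and $\widehat F_{t_i}$ has
a closed component. This contradicts Lemma \ref{area}.
\end{pf}

\section{The Algorithm}

We first describe what a bridge sphere becomes when $E$ is drilled out.

\begin{define}
A \emph{marked handlebody} $(H,A)$ is a handlebody $H$ with a non-empty union
$A\subset\partial H$ of disjoint incompressible annuli, such that the closure $R$
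of $\partial H\setminus A$ has planar components.

Let $G\subset H$ be a finite graph that meets $\partial H$ only in 1-valent
vertices in the interior of $R$, its \emph{feet}. Let $V$ be a regular
neighbourhood of $R\cup G$, let $W$ be the closure of $H\setminus V$, and let
$S=V\cap W$. We call $G$ a \emph{spine} if:
\begin{enumerate}
\item Collapsing each component of $R$ to a point turns $R\cup G$ into a tree.
\item Attaching 2-handles to $W$ along $A\cap W$ gives a 3-ball in which their
co-cores form a trivial tangle.
\end{enumerate}
Spines are \emph{equivalent} if they are related by isotopies, by slides of edges
over other edges and over $R$, and by inserting or deleting 2-valent vertices and
edges with a free end.
\end{define}

By (1), $S$ is a connected planar surface. Equivalent spines give isotopic
surfaces $S$. We postpone the proof of the next theorem to the end of the
section.

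\begin{theorem} \label{spines}
A marked handlebody has finitely many spines up to equivalence, and there is an
algorithm that lists them.
\end{theorem}

We may assume that $\chi=2-2b$ with $b\geq1$. The algorithm of Theorem \ref{main}
is as follows.
\vskip 4pt
\noindent\textbf{Step 1:} Construct the decomposition of Lemma \ref{exist} and
compute $n_0$. Let $H$ be the exterior of $E$ in $M$.
\vskip 4pt
\noindent\textbf{Step 2:} Choose a positive number of disjoint subarcs in the
interior of each component of $E$, at most $n_0$ in total. Up to isotopy along
$E$ there are finitely many choices. For each, let $A$ consist of $R_+$ and the
annuli of $\partial H$ around these subarcs.
\vskip 4pt
\noindent\textbf{Step 3:} List the spines of each $(H,A)$.
\vskip 4pt
\noindent\textbf{Step 4:} For each spine, cap off $S$ with meridian discs of $E$
and output the resulting surface in $M$.
\vskip 6pt

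\begin{pf}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The faces cut $H$ into balls, so $H$ is a handlebody. Each component of $R$ is an
annulus, possibly with holes. The core of each annulus of $A$ has linking number
$\pm1$ with a loop outside $H$: either $K$, or an interior edge closed up through
the solid torus around $K$. So $(H,A)$ is a marked handlebody.

Take an output surface and cap it off to a sphere in $S^3$. On one side lies $W$
with its 2-handles, and the $b$ arcs of $K$ there are among the co-cores. On the
other side lie the pieces of the neighbourhood of $K\cup E$ adjacent to $R$.
These are balls, each meeting $K$ in at most one unknotted arc, and they are
joined by a neighbourhood of $G$ in the pattern of a tree. Both tangles are
therefore trivial, so the output is a bridge punctured 2-sphere with $b$ bridges.

Conversely, let $F$ be any such surface, and take a sweepout as in Theorem
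\ref{edges}. Pull the maxima of $E$ up above $F_0$ and the minima down below it,
along monotone arcs, creating no new critical points. The arcs of $E$ above $F_0$
give one of the choices in Step 2. Each has a single critical point, so together
with the upper arcs of $K$ they form a trivial tangle. Below $F_0$, each arc of
$E$ is monotone or has a single minimum. So the part of $H$ below $F_0$ is a
regular neighbourhood of $R\cup G$, where $G$ consists of the $b-1$ arcs of
$h^{-1}(-1)$ and a descending arc from each minimum to $R_-$. Thus $G$ is a spine
with $S=F_0\cap H$, and a surface isotopic to $F$ is output.

The bridge number is the first $b$ for which the list is non-empty.
\end{pf}

It remains to prove Theorem \ref{spines}. We will use the following slide twice.
Let $x$ be an interior point of an edge of a spine $G$, with meridian circle
$c\subset S$. Let $\Omega\subset W$ be a disc whose boundary is the union of an
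arc $\gamma$ and an arc $\alpha=\Omega\cap S$, where $\alpha$ meets $c$ only in
its initial point. Cutting at $x$ breaks the tree into two parts, and $\alpha$
runs over only one of them. Slide the new end of the other part along $\alpha$,
and then pull it across $\Omega$. This shows:
\begin{itemize}
\item[($\dagger$)] $G$ is equivalent to the graph obtained by cutting at $x$ and
prolonging along $\gamma$ the end that lies on the opposite side of $c$ from
$\alpha$.
\end{itemize}

A \emph{separating system} is a union $\Delta$ of disjoint properly embedded
discs in $W$, with boundary in $S$, that separates the annuli of $A\cap W$ from
one another. One exists because the tangle is trivial.

\begin{lemma} \label{haken}
Let $D$ be a union of disjoint properly embedded discs in $H$, with $\partial D$
transverse to $\partial A$. Every spine is equivalent to a spine $G$ that is
disjoint from $D$ and has a separating system $\Delta$ for which each component
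of $\Delta\cap D$ is an arc joining different components of $S\cap D$.
\end{lemma}

\begin{pf}
Choose $G$ in its equivalence class, with a thin neighbourhood $V$, and choose
$\Delta$, both transverse to $D$, to minimise $(|G\cap D|,|\Delta\cap D|)$
lexicographically.

There are no circles in $\Delta\cap D$, since $H$ is irreducible and a circle
innermost in $\Delta$ could be removed by an isotopy. No arc of $\Delta\cap D$
cobounds a disc in $D\cap W$ with an arc of $S\cap D$. Otherwise surger $\Delta$
along an outermost such disc, replacing one component by two. Any two annuli
separated by the old component are separated by one of the new ones, and
$|\Delta\cap D|$ has dropped. So it suffices to show that $G\cap D$ is empty.

Suppose not. Regard the points of $G\cap D$ as vertices and the arcs of
$\Delta\cap D$ as edges, some of which may run out to $\partial D$. By the
previous paragraph every loop encloses another vertex. Looking inside an
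innermost loop, if there is one, we find a vertex $x$ at which no loop is based.
Let $c\subset S\cap D$ be its meridian circle.

Suppose some arc ends at $x$. Among these arcs take one, $\gamma$, that is
outermost in $\Delta$. It cuts off a disc $\Omega\subset\Delta$ to which
($\dagger$) applies. After that move, retract the free end from $D$. Push the
prolonged end, which runs along $\gamma\subset D$, off $D$ to the side from which
it came. This removes $x$ from $G\cap D$ and adds no new point, a contradiction.

So no arc ends at $x$, and $c$ misses $\Delta$. The component of $W$ cut along
$\Delta$ that contains $c$ has at most one annulus of $A$ in its boundary, and
the rest of its boundary is a sphere or an annulus. As $c$ bounds a disc in $V$
and $A$ is incompressible, $c$ is not parallel into $A$. Hence $c$ bounds a disc
in $W$. This gives a sphere in $H$ that meets $G$ only at $x$. It bounds a ball,
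and the part of $G$ in this ball is a tree without feet. Deleting that tree
reduces $|G\cap D|$, again a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{spines}]
We induct on $|A|+|R|$. If $|A|=1$ then $R$ is an annulus, because $A$ is
incompressible. So $H$ is a solid torus, and any spine is equivalent to the empty
graph. This is a spine exactly when $A$ runs once along $H$. Assume now that
$|A|\geq2$.

By searching through subdivisions, find a system $D$ of meridian discs that cuts
$H$ into a ball, with $\partial D$ transverse to $\partial A$. Call the
components of $R$ cut along $\partial D$ \emph{pieces}. A \emph{wave} is an arc
in a piece whose ends lie on the same side of a disc $D_1$ of $D$ and on
different components of $\partial D_1\cap R$. A wave and the two halves of
$\partial D_1$ form two curves on the boundary of the ball, each meeting
$\partial A$ fewer times than $\partial D_1$ does. One of them separates the two
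copies of $D_1$. Replacing $D_1$ by a disc bounded by this curve gives a system
that still cuts $H$ into a ball. After finitely many such replacements there are
no waves.

\vskip 4pt
\noindent\textbf{Case 1: Some piece is not a disc.} Take an essential simple
closed curve in this piece. It bounds a disc $\delta$ in the ball. The curve is
essential in $R$, since a disc in $R$ bounded by it would have to contain a
component of $\partial D$. As $R$ is planar, the curve cuts a component of $R$
into two parts, each adjacent to $A$.

By Lemma \ref{haken} any spine can be slid off $\delta$. Then $\delta$ cuts the
tree into two trees and the trivial tangle into two trivial tangles. So it cuts
$(H,A)$ into two marked handlebodies, each with smaller $|A|+|R|$, and it cuts
$G$ into spines for them. Conversely, spines for these two, with their feet off
the copies of $\delta$, unite to give a spine for $(H,A)$. Slides and isotopies
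can be made to keep the feet off these discs, so equivalent pairs give equivalent
unions.

Thus if $\delta$ does not separate $H$ there are no spines, and if it does we
list them by induction.

\vskip 4pt
\noindent\textbf{Case 2: Every piece is a disc.} A \emph{chord} is a properly
embedded arc in $D$ that joins two different components of $\partial D\cap R$.
There are finitely many chords up to isotopy. We claim that every spine is
equivalent to one that has a chord as an edge.

Take $G$ and $\Delta$ as in Lemma \ref{haken}. Since the pieces are discs and $G$
joins them without cycles, $D$ cuts $V$ into balls. Since $|A|\geq2$, some disc
of $\Delta$ separates two annuli of $A$ in $W$. If it missed $D$, its boundary
would bound a disc in one of these balls. We would then have a sphere in the
interior of $H$ with parts of $\partial H$ on both sides, which is impossible. So
$\Delta$ meets $D$.

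Let $\gamma$ be an arc of $\Delta\cap D$ that is outermost in $\Delta$. It cuts
off a disc $\Omega$ with boundary $\alpha\cup\gamma$, where $\alpha\subset S$ has
interior disjoint from $D$. Extended across the collar of $R$, the arc $\gamma$
is a chord. Both ends of $\alpha$ leave $D$ on the same side, over pieces $\rho$
and $\rho'$, say. There are no waves, so $\rho\neq\rho'$. Hence $G$ has a foot in
$\rho$, and by slides away from $D$ we gather all its feet in $\rho$ into one.

The part of $S$ over $\rho$ is now an annulus. One of its boundary circles is a
meridian $c$ of the edge at this foot, and $\alpha$ meets the other only in its
initial point. Move $c$ across the annulus until it crosses $\alpha$ just once,
next to that point. Now ($\dagger$) cuts the edge just above its foot and
prolongs the stub along $\gamma$ to $\rho'$. This proves the claim.

A chord $\gamma$ that is an edge of a spine joins different components of $R$.
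For each chord that joins different components, let $H_\gamma$ be its exterior in
$H$. This is a handlebody, because $\gamma$ is parallel into $\partial H$ across
$D$. The pair $(H_\gamma,A)$ is a marked handlebody in which two components of
$R$ have been tubed together, so $|A|+|R|$ is smaller. Adding $\gamma$ to a spine
of $(H_\gamma,A)$, and extending any feet on the tube to $\gamma$, gives a spine
of $(H,A)$. This respects equivalence, and yields every spine that has $\gamma$ as
an edge. By the claim and by induction, we obtain the required list by doing this
for each of the finitely many chords.
\end{pf}

\end{document}
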